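# Moment Approach for Non-uniformly Hyperbolic Chaos in Noisy Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manifold learning can extract a one-dimensional map from the intervals between falling drops. The existing method needs nearly noise-free data lying on a curve, and its accuracy is unknown. In this paper, we treat attractors of any dimension, observed through Gaussian noise of arbitrary and unknown amplitude. For a class of analytic, non-uniformly hyperbolic systems which contains the Hénon attractors of Benedicks and Carleson, it is proved that $N$ scalar observations determine the invariant measure with Wasserstein error $N^{-c/\log\log N}$. General deconvolution methods give only powers of $1/\log N$. The rate is optimal for the class up to the value of $c$, and it fails under finite smoothness. For the Hénon attractors, the underlying surface, the map on it and both Lyapunov exponents are recovered at the same rate without transient data.

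PACS numbers: 05.45.-a, 05.45.Tp, 02.50.Tt

## I. INTRODUCTION

A leaking tap is one of the simplest sources of chaotic data [1]. In the model of Kiyono and Fuchikami [2], the masses of successive drops follow a one-dimensional map. An experiment, however, records only the intervals $\tau_n$ between drops, and their return plot may be multi-valued.

Suetani et al. [3] resolved this difficulty by unfolding the filament of delay vectors with ISOMAP. They found numerically that the resulting map reproduces the distribution, the correlation function, the Lyapunov exponent and, approximately, the topological entropy. They also pointed out two obstacles. First, noise creates short cuts in the neighborhood graph. Second, an attractor such as that of Hénon is so thin that transient data seemed necessary to recover the surface containing it.

Noise of fixed amplitude is a serious obstacle. Gaussian noise cannot in general be removed from a chaotic orbit [4]. If the data are treated as an independent point cloud, the optimal errors are logarithmic in $N$, both for the manifold [5] and for the measure [6]. For compactly supported signals and unknown noise, Capitao-Miniconi, Gassiat and Lehéricy [7] obtained nearly matching bounds close to $1/\log N$.

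Several studies use the dynamics. Maldonado [8] bounded the fluctuations of noisy time averages for systems including the Hénon map, but a bias of the size of the noise remains. Moments identify the parameter of a map of known form [9], and the exact measure in delay coordinates identifies the dynamics [10]. Without noise, Mera and Morán [11] recovered the dimension $D$ of the manifold when the measure has dimension above $D-1$.

In this paper, we show that fitting a growing number of moments gives the error

$$\delta_N=\exp\Big(-c\,\frac{\log N}{\log\log N}\Big),\tag{1}$$

and that no method does better on our class of systems, apart from the value of $c$. Neither the map nor the observation function is known, and homoclinic tangencies are allowed. The key fact is that moments of degree $R$ determine a hyperbolic invariant measure in this class to accuracy $e^{-cR}$, whereas for a general measure the accuracy is of order $1/R$.

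Section II describes the systems. Section III introduces the method and then proves the error bounds and their optimality. Section IV summarizes the results and their limits.

## II. HIDDEN CHAOTIC SYSTEM: MODEL AND OBSERVATION

### A. Basic setting

We observe

$$y_n=\tau_n+\xi_n,\qquad n=1,\dots,N.$$

The signal $\tau_n\in[-1,1]$ is stationary. The noise is i.i.d., independent of the signal, and has the form $\xi_n=\xi_n^\circ+\sigma Z_n$. Here $Z_n$ is standard Gaussian and $\sigma\in[0,B]$ is unknown. The independent term $\xi^\circ_n$, which may be zero, has a known law with an exponential moment.

The delay vector $x_n=(\tau_n,\dots,\tau_{n+d-1})$ has law $\mu$ with support $X$, and obeys $x_{n+1}=F(x_n)$. Errors are measured by the Wasserstein distance

$$W_1(\mu,\mu')=\sup_{\mathrm{Lip}(g)\le1}\int g\,d(\mu-\mu').$$

### B. Class of models

For a matrix $P$ with singular values $s_1\ge\dots\ge s_d$, put

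$$\|\wedge P\|=\max_{0\le k\le d}\|\wedge^kP\|=\prod_i\max(1,s_i),$$

with the conventions $s_0=\infty$ and $s_{d+1}=0$. Fix $d$, constants $B\ge1$ and $0<\chi\le1$, and a positive function $\kappa(\varepsilon)$. The class $\mathcal C$ consists of the signals with the following properties.

**(A1) Analyticity.** $F$ is holomorphic and bounded by $B$ on the complex $1/B$-neighborhood of $X$, and is real at real points.

**(A2) Mixing.** For Lipschitz functions on $X$, with $\|g\|=\sup|g|+\mathrm{Lip}(g)$,

$$|\mathrm{Cov}_\mu(g,h\circ F^n)|\le Be^{-n/B}\|g\|\,\|h\|.$$

**(A3) Non-uniform hyperbolicity.** There is an integer $u$ such that each $\varepsilon\in(0,1)$ admits a block length $p\le1/\kappa(\varepsilon)$ with two properties.

(i) With probability at least $0.95$, the matrix $DF^p(x_0)$ has $s_u\ge e^{\chi p}$ and $s_{u+1}\le e^{-\chi p}$. We then call the block *hyperbolic*.

(ii) For every multiple $n$ of $p$, the inequality

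$$\|\wedge DF^n(x_0)\|\ge e^{-\varepsilon n}\prod_{0\le i<n/p}\|\wedge DF^p(x_{ip})\|\tag{2}$$

fails with probability at most $\kappa(\varepsilon)^{-1}e^{-\kappa(\varepsilon)n}$. An orbit segment in $X$ satisfying (2) is called *$\varepsilon$-good*.

Below, $c$ and $C$ are positive constants which may change from line to line. Unless stated otherwise, they depend only on $\mathcal C$ and on the law of $\xi^\circ$.

### C. Logistic and Hénon maps

Let an analytic map $f$ be observed through an analytic function. As in Ref. [3], suppose that the delay map is an embedding near the attractor. We identify the state space with its image $\mathcal M\subset\mathbb R^d$ and put $F=f\circ\pi$, where $\pi$ is the nearest-point projection onto $\mathcal M$.

**Proposition 1.** *If $f$ with its physical measure is modeled by an aperiodic Young tower with exponential tails, in the sense of Ref. [12], then the signal belongs to a class $\mathcal C$.*

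This covers mixing Axiom A attractors, and the mixing logistic and Hénon maps at Benedicks–Carleson parameters [12,13].

*Proof.* (A1) holds because $\pi$ is analytic near $X$, and (A2) is proved in Ref. [12]. The singular values of $DF^n$ on $X$ are those of $Df^n$ together with zeros. No Lyapunov exponent vanishes, so Oseledets' theorem gives (A3)(i) for small $\chi$ and all large $p$.

For (ii) we use the concentration inequality of Ref. [14], Sec. 3. It implies that the sum of a bounded Lipschitz function over any $k$ distinct times deviates from its mean by more than $t$ with probability at most $2e^{-ct^2/k}$. This holds on the tower and on its natural extension.

Let $S$ be the sum of the positive exponents. For large $p$, the mean of $\log\|\wedge DF^p\|$ is at most $p(S+\varepsilon/4)$. The product in (2) is therefore at most $e^{n(S+\varepsilon/2)}$ outside an exponentially small set.

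By bounded distortion, the logarithm of the unstable Jacobian over complete excursions equals that of the quotient tower map, up to a bounded error. An excursion of length $\mathcal R$ contributes $O(\mathcal R)$ to the latter, through a locally Lipschitz function on its top level. We spread the constant part of this function evenly over the excursion and obtain a bounded Lipschitz function $\psi$ with mean $S$. Since $Df$ is bounded above,

$$\log\|\wedge DF^n\|\ge\sum_{j<n}\psi_j-C(\mathcal R_0+\mathcal R_n).$$

Here $\psi_j$ is the value at time $j$, and $\mathcal R_j$ is the length of the excursion containing $j$, which has an exponential tail. Hence

$$\mu\big\{\|\wedge DF^n\|<e^{n(S-\varepsilon/2)}\big\}\le C_\varepsilon e^{-c_\varepsilon n},\tag{3}$$

and (ii) follows. ∎

## III. EXTRACTING THE HIDDEN DYNAMICS FROM MOMENTS

### A. Moment fitting

The procedure is as follows. Put $R=\lfloor c_0\log N/\log\log N\rfloor$ with a small constant $c_0$. First, compute the time average of every monomial of degree at most $R$ in $R$ consecutive observations. Second, choose a signal in $\mathcal C$ and an amplitude $\sigma$ whose noisy moments are closest to these averages in the maximum norm. The choice is made from a fixed finite list whose moment vectors form a $1/N$-net of all possible ones. We denote the result by $(\hat F,\hat\mu)$. Projection onto admissible moments, and the use of positivity to determine $\sigma$, come from the theory of Gaussian mixtures [15].

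The analysis needs two classical facts. Put $r=1/(10B)$ and fix a grid that passes within $r$ of every point. Let $U_k$ be the closed real $kr$-neighborhood of the set of grid points within $r$ of $X$. Then $X\subset U_1$, and we write $U=U_3$. Only finitely many such sets occur, so the following constants are uniform over $\mathcal C$.

A real compact set is polynomially convex. Hence $U$ has a bounded complex neighborhood $\Omega$ with two properties.

*Hefer's lemma* [16]. There is a bounded holomorphic matrix $A$ on $\Omega\times\Omega$, real at real points, such that

$$F(x)-F(z)=A(x,z)(x-z),\qquad A(z,z)=DF(z).\tag{4}$$

In particular, $F$ is $\Gamma$-Lipschitz on $U$ for a uniform $\Gamma\ge2$.

*Bernstein–Walsh–Siciak theorem* [17]. There is $\vartheta<1$ such that every bounded holomorphic $h$ on $\Omega$ has a polynomial expansion on $U$ with

$$h=\sum_{m\ge0}h_m,\qquad \deg h_m\le m,\qquad \sup_U|h_m|\le C\vartheta^m\sup_\Omega|h|.\tag{5}$$

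Since $U$ contains a ball, the absolute coefficients of $h_m$ sum to at most $C^{m+1}\sup_\Omega|h|$.

We call two signals *$R$-close* if all moments of degree at most $R$ of $R$ consecutive values differ by at most $e^{-R}$.

**Lemma 1.** *For large $N$, with probability at least $1-N^{-1/4}$, the fitted and true signals are $\lfloor cR\rfloor$-close.*

*Proof.* There are at most $4^R$ monomials. The autocovariance of each is at most $(CR)^{CR}$ at lags below $R$. At larger lags it equals the autocovariance of its conditional mean given the signal. That mean is a function of $x_0$ with Lipschitz norm at most $(CR)^{CR}$. By (A2), each time average therefore has variance at most $(CR)^{CR}/N$.

For small $c_0$, all factors of the form $(CR)^{CR}$ in this proof are below $N^{1/20}$. By Chebyshev's inequality, the fitted and true noisy moments differ by at most $3N^{-1/4}$ with the stated probability.

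Of the two signals, let $\tau$ be the one with the smaller $\sigma$, and let $\xi$ be its noise. Let $\tau'$ be the other, and $v\ge0$ the difference of the Gaussian variances. Define polynomials by

$$e^{ty}/\mathbb Ee^{t\xi}=\sum_k\mathcal A_k(y)t^k/k!.$$

They satisfy $\mathbb E\mathcal A_k(s+\xi)=s^k$ and have coefficient sums at most $(Ck)^k$. Applying them in each coordinate shows that the moments of $\tau$ and $\tau'+\sqrt v Z$ differ by at most $N^{-1/6}$.

Let $P$ be the approximation (5), of degree $\lfloor R/2\rfloor$, to the last component of the map generating $\tau$. The polynomial $(\tau_d-P(x_0))^2$ has mean at most $C\vartheta^R$. Evaluated on $\tau'+\sqrt vZ$, it has mean at least $v$. Thus

$$v\le C\vartheta^R+C^RN^{-1/6}\le e^{-cR}.$$

By Hölder's inequality, removing $\sqrt vZ$ changes each moment by at most $\mathbb E(1+\sqrt v|Z_0|)^R-1\le CR\sqrt v$. ∎

### B. From moments to analytic test functions

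For a function $H(x_0,\dots,x_n)$, define

$$\|H\|_*=\inf\Big\{\sum_i\prod_j\sup_\Omega|h_{ij}|\ :\ H=\sum_i\prod_jh_{ij}(x_j)\Big\},$$

where the sums are finite and the $h_{ij}$ are holomorphic. This norm is submultiplicative. The distance between two sequences is $\mathrm{dist}(x,z)=\max_j|x_j-z_j|$.

**Lemma 2.** *Let $(F,\mu)$ and $(F',\mu')$ in $\mathcal C$ be $R$-close, with paths $x$ and $x'$. Let $R$ be large and $1\le n\le cR$, and put $\tilde x_j=F^j(x_0')$. There is an event $\mathcal E$ of probability at least $1-e^{-cR}$ on which $x'$ and $\tilde x$ stay in $U$ up to time $n$ and $\mathrm{dist}(x',\tilde x)\le e^{-cR}$. Moreover,*

$$\big|\mathbb EH(x)-\mathbb E[H(\tilde x);\mathcal E]\big|\le C^ne^{-cR}\|H\|_*.\tag{6}$$

*Proof.* Apply the approximation theorem to the function equal to $0$ on $U_1$ and to $1$ on the closure of $[-1,1]^d\setminus U_2$. Testing the square of its approximant of degree $m$ gives

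$$\mathbb P(x_0'\notin U_2)\le Ce^{-cm}+C^me^{-R}.$$

Next test $|x_1-P(x_0)|^2$, where $P$ approximates $F$. This gives the same bound for $\mathbb E[|x_1'-F(x_0')|^2;x_0'\in U]$. Take $m$ to be a small multiple of $R$. Markov's inequality, stationarity and the Lipschitz bound on $F$ then give $\mathcal E$.

Now expand every factor of $H$ by (5), and keep the products whose indices satisfy $\sum_jm_j\le\ell$. This truncation is also used in Ref. [18]. Its error on $U^{n+1}$ is at most

$$\|H\|_*\,\vartheta^{\ell/2}\big(C/(1-\sqrt\vartheta)\big)^{n+1}.$$

The resulting polynomial has coefficient sum at most $C^{n+\ell}\|H\|_*$. The difference of its two expectations, and its contribution outside $\mathcal E$, are thus at most $C^{n+\ell}e^{-cR}\|H\|_*$. Take $\ell$ to be a sufficiently small multiple of $R$. Finally, $H$ is $Cn\|H\|_*$-Lipschitz on $U^{n+1}$, so $x'$ may be replaced by $\tilde x$. ∎

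### C. Localizing functions

We need test functions that resolve exponentially small distances while their norms grow only exponentially. By (4), the difference of two orbits is a bounded solution of a linear recursion. A bounded solution forces cancellation in the product of the matrices, and we use this cancellation to localize. The construction is a dynamical version of the Bezoutian, the classical determinant of divided differences [19].

**Lemma 3.** *For each $\varepsilon$-good segment $z=(z_0,\dots,z_n)$ there is a real function $K_z$ on $U^{n+1}$ with*

$$K_z(z)=1,\quad |K_z|\le e^{2\varepsilon n},\quad \mathrm{Lip}(K_z)\le Cne^{2\varepsilon n},\quad \|K_z\|_*\le C^n.\tag{7}$$

*For every $F$-orbit $x$ in $U$,*

$$|K_z(x)|\,\mathrm{dist}(x,z)\le Ce^{2\varepsilon n}\big(|x_0-z_0|+|x_n-z_n|\big).\tag{8}$$

*Call $z$ regular if, in addition, for every $i$ at least half of its first $i$ blocks and half of its last $i$ blocks are hyperbolic. If $z$ is regular and $\varepsilon<\chi/2$, then*

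$$|K_z(x)|\,|x_j-z_j|\le Ce^{2\varepsilon n}e^{-\chi\min(j,n-j)/2}.\tag{9}$$

*Here $C$ may depend on $\varepsilon$.*

*Proof.* Put $\Delta=\|\wedge DF^n(z_0)\|\ge1$. Choose $k$ and unit $k$-vectors $\alpha,\omega$, measurably in $z$, with $\langle\alpha,\wedge^kDF^n(z_0)\omega\rangle=\Delta$. With $v_j=x_j-z_j$ and $A_j=A(x_j,z_j)$, define

$$K_z(x)=\frac{\langle\alpha,\wedge^k(A_{n-1}\cdots A_0)\omega\rangle}{\Delta}\exp\Big(-T\sum_{j<n}v_j\cdot v_j\Big).$$

Let $t^2$ be the sum of $|v_j|^2$ over the $i$-th block, and put $\eta=\varepsilon e^{-\chi p}$. Each exterior power of the block product differs from its value at $x=z$ by at most $C_pt$. Take $T=C_p^2/\eta^2$, so that $C_pt\le\eta(1+Tt^2)$. Then for every $l$,

$$\|\wedge^l(A_{ip+p-1}\cdots A_{ip})\|\,e^{-Tt^2}\le\|\wedge^lDF^p(z_{ip})\|+\eta.\tag{10}$$

The right side is at most $e^\varepsilon\|\wedge DF^p(z_{ip})\|$. If the block is hyperbolic and $l\ne u$, this bound gains a factor $e^{-\chi p}$.

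Multiplying (10) over the blocks and using (2) bounds $|K_z|$. Changing one block at a time bounds its Lipschitz constant. Expanding the matrix product into entries bounds $\|K_z\|_*$. This proves (7).

Now let $x$ be an orbit, so that $v_{j+1}=A_jv_j$, and let $j$ be a multiple of $p$. Put

$$P_-=A_{j-1}\cdots A_0,\quad P_+=A_{n-1}\cdots A_j,\quad \omega'=\wedge^kP_-\,\omega,\quad\alpha'=\wedge^kP_+^{\mathsf T}\alpha.$$

With $\iota_v$ denoting contraction by $v$, we have the identity

$$|v|^2\langle\alpha',\omega'\rangle=\langle v\wedge\alpha',v\wedge\omega'\rangle+\langle\iota_v\alpha',\iota_v\omega'\rangle.$$

For $v=v_j$ we have $v\wedge\omega'=\wedge^{k+1}P_-(v_0\wedge\omega)$ and $\iota_v\alpha'=\wedge^{k-1}P_+^{\mathsf T}(\iota_{v_n}\alpha)$. Therefore

$$|v_j|\,|\langle\alpha',\omega'\rangle|\le\|\wedge^kP_+\|\,\|\wedge^{k+1}P_-\|\,|v_0|+\|\wedge^{k-1}P_+\|\,\|\wedge^kP_-\|\,|v_n|,\tag{11}$$

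where exterior powers outside $0,\dots,d$ are zero. Together with (10) and (2), this gives (8). Times between multiples of $p$ cost only a factor $\Gamma^p$.

If $z$ is regular, then $k=u$. Otherwise $\Delta$ would be at most $e^{-\chi n/2}$ times the product in (2), which contradicts goodness. The two terms in (11) thus gain the factors $e^{-\chi j/2}$ and $e^{-\chi(n-j)/2}$, which proves (9). ∎

The functions $K_z$ locate orbits, but they do not form a partition of unity and so do not yet measure mass. For that purpose we pin both ends of a long segment with the following weights.

**Lemma 4.** *There is a constant $C_0$, independent of $\theta$, with the following property. Let $0<\theta\le\chi/10$, and let $L$ be a sufficiently large multiple of a block length depending on $\theta$. Put $\rho=e^{-\chi L/4}$. There is a set $\mathcal G$ of segments $(z_0,\dots,z_{2L})$ with $\mu(\mathcal G)\ge1/2$, and for each $z\in\mathcal G$ a weight $w_z\ge0$, such that:*

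*(a) $\mathbb Ew_z=1$, the Lipschitz norm of $w_z$ on $U^{2L+1}$ is at most $e^{C_0L}$, and $\|w_z\|_*\le C_\theta^L$;*

*(b) $w_z(x)\le e^{-\chi L/(10\theta)}$ for every $F$-orbit $x$ in $U$ with $|x_L-z_L|>\rho$;*

*(c) $\int_{\mathcal G}w_z(x)\,d\mu(z)\le e^{C_0\theta L}$ for every orbit $x$ in $X$.*

*Proof.* Let $V(z)$ be the set of segments in $X$ within distance $e^{-\theta L}$ of $z$. It contains all segments starting within $e^{-L}\Gamma^{-2L}$ of $z_0$. Counting grid cells of this diameter gives a constant $C_*\ge1$, independent of $\theta$, such that $\mu(V(z))\ge e^{-C_*L}$ outside a set of measure $e^{-L}$.

Put $q=\lceil C_*/\theta\rceil$ and $\varepsilon=\theta/(8q)$. Let $\mathcal G$ consist of the regular $\varepsilon$-good segments satisfying this mass bound. By the maximal ergodic inequality, each of the two conditions on blocks fails with probability at most $0.1$. Hence $\mu(\mathcal G)\ge1/2$ for large $L$.

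Define $w_z=K_z^{2q}/\mathbb EK_z^{2q}$. By (7), $K_z^{2q}\le e^{\theta L}$ everywhere and $K_z^{2q}\ge1/2$ on $V(z)$. Thus

$$w_z\le\frac{2K_z^{2q}}{\mu(V(z))}\le2e^{C_*L}K_z^{2q},\tag{12}$$

and (a) follows from (7). In case (b), Eq. (9) gives $|K_z(x)|\le e^{-\chi L/8}$, and (12) gives the claim.

For (c), fix $x$. By (12), the segments $z$ with $|K_z(x)|<e^{-\theta L}$ contribute at most $1$. Put $m=\lceil6\theta L/\chi\rceil$. By (9), all other $z$ satisfy

$$|z_j-x_j|\le\tfrac12e^{-\theta L}\qquad(m\le j\le2L-m).$$

Partition them according to the grid cells, of diameter $e^{-\theta L}\Gamma^{-m}$, that contain $z_0$ and $z_{2L-m}$. There are at most $e^{C\theta L}$ parts. Each part lies in $V(z)$ for each of its members $z$. By the first bound in (12), it contributes at most $2e^{\theta L}$. ∎

### D. Results for the invariant measure

**Theorem 1.** *If two signals in $\mathcal C$ are $R$-close and $R$ is large, then $W_1(\mu,\mu')\le e^{-cR}$. Consequently, for large $N$ and uniformly over $\mathcal C$ and $\sigma\in[0,B]$,*

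$$\mathbb P\big\{W_1(\hat\mu,\mu)\le\delta_N\big\}\ge1-N^{-1/4},$$

*with $\delta_N$ as in (1).*

*Proof.* The second claim follows from the first and Lemma 1. Let $g$ be $1$-Lipschitz, normalized so that $0\le g\le C$ on $U\cup[-1,1]^d$. We choose constants in the order $a_1,a_2,\varepsilon,m,\theta$, and finally take $L$ proportional to $R$.

*Step 1: pinning.* Put $t=a_2L$ and $n=(a_1+a_2)L$. Place a weight $w$ from Lemma 4 on the times $[0,2L]$, and another weight $w'$ on $[n,n+2L]$. Write $W=ww'$. Extend both weights to all sequences without increasing their Lipschitz norms.

As a function of its initial point, each weight has Lipschitz norm at most $e^{C_0L}\Gamma^{2L}$. Apply (A2) first to $g$ and $w'$, with a large integer $a_1$. Then apply it to $w$ and $gw'$, with a much larger integer $a_2$. For either signal we obtain

$$\mathbb E[Wg(x_t)]=\mathbb Ew\;\mathbb Eg\;\mathbb Ew'+O(e^{-L}).\tag{13}$$

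This also holds for $g=1$. The integers $a_1,a_2$ do not depend on $\theta$.

Call an $F$-orbit in $U$ *pinned* if $x_L$ and $x_{n+L}$ are within $\rho$ of the midpoints of the two reference segments.

*Step 2: interpolation between the pins.* In this step, distances and goodness refer to the window $[L,n+L]$. Put $\varepsilon=\chi/[100(a_1+a_2)]$, so that $Cne^{2\varepsilon n}\le\rho^{-1/10}$ for large $L$. Let $z$ be pinned and $\varepsilon$-good, and let $x$ be pinned. By (7) and (8),

$$|K_z(x)-1|\le\rho^{-1/10}\mathrm{dist}(x,z),\qquad|K_z(x)|\,\mathrm{dist}(x,z)\le\rho^{9/10}.$$

There are therefore only two possibilities:

- $\mathrm{dist}(x,z)>\rho^{1/5}$, and then $|K_z(x)|\le\rho^{7/10}$;
- $\mathrm{dist}(x,z)\le2\rho^{9/10}$, and then $|K_z(x)-1|\le\rho^{1/10}$.

Take a maximal family $\mathcal Z$ of pinned good segments with mutual distances above $\rho^{1/5}$. Their initial points are $\rho^{1/5}\Gamma^{-n}$-separated, so $|\mathcal Z|\le e^{CL}$. Fix an integer $m$, independent of $L$ and $\theta$, with $|\mathcal Z|\rho^{7m/10}\le\rho$. Put

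$$G=\sum_{z\in\mathcal Z}g(z_t)K_z^m.$$

For a pinned orbit, the second possibility occurs for at most one $z\in\mathcal Z$. For a pinned good orbit it occurs for exactly one. Hence on pinned orbits

$$g(x_t)\mathbf 1_{\rm good}-C\rho^{1/10}\le G(x)\le g(x_t)+C\rho^{1/10}.\tag{14}$$

On all sequences in $U$ we have $|G|\le e^{C_1L}$, with $C_1$ independent of $\theta$.

*Step 3: choice of the weights.* By Lemma 4(a,b), taking $\theta$ small ensures that

$$W(|G|+g)\le e^{-L}\quad\text{on orbits that are not pinned.}\tag{15}$$

Draw the two reference segments independently from $\mu$ conditioned on $\mathcal G$. By Lemma 4(c) and (A3), the average of $\mathbb E[W;\text{not good}]$ is at most

$$4e^{2C_0\theta L}\kappa(\varepsilon)^{-1}e^{-\kappa(\varepsilon)n}.$$

Since $\varepsilon$ is already fixed, we may decrease $\theta$ and select a pair with

$$\mathbb E[W;\text{not good}]\le e^{-cL}.\tag{16}$$

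*Step 4: comparison.* The functions $w,w',WG$ have $*$-norms at most $C^L$. Choose $L$ divisible by both block lengths and comparable to a sufficiently small multiple of $R$. The error in (6) is then at most $e^{-L}$ for these functions.

Write $\tilde{\mathbb E}H=\mathbb E[H(\tilde x);\mathcal E]$. Up to errors $O(e^{-cL})$,

$$\int g\,d\mu=\mathbb E[Wg]\le\mathbb E[WG]=\tilde{\mathbb E}[WG]\le\tilde{\mathbb E}[Wg]=\int g\,d\mu'.$$

The first relation is (13), and the second follows from (14)–(16). The third is (6), and the fourth follows from (14) and (15). For the last, we replace $\tilde x$ by $x'$ using Lemma 2, and apply (13) to the second signal. By (6), both weights have mean $1+O(e^{-L})$ for that signal. The same calculation gives $\tilde{\mathbb E}W=O(1)$, which the fourth relation requires.

Taking the supremum over $g$ completes the proof. ∎

### E. Manifold, map and statistical properties

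Write $\delta=\delta_N$. Theorem 1 gives the distribution of the noise-free intervals $\tau_n$. The fitted time correlation function is also accurate at all lags, with an error of the form (1). For lags below $cR$ this follows from Lemma 1, and for larger lags both correlation functions are small by (A2).

We next recover quantities that involve derivatives. Let $f$ be as in Proposition 1, and suppose that it is an interval map ($D=1$) or a surface diffeomorphism with exponents $\Lambda_1>0>\Lambda_2$ ($D=2$). We restrict the fit to maps with $\mathrm{rank}\,D\hat F\le D$. The true map $f\circ\pi$ has this property, so Theorem 1 still applies. Define

$$I_{n,k}=\int\log\max\big(\|\wedge^kD\hat F^n\|,\sqrt\delta\big)\,d\hat\mu.$$

In this subsection, constants may depend on the true system.

**Theorem 2.** *There are a neighborhood $\mathcal M_0$ of $X$ in $\mathcal M$ and $c>0$ such that the following hold for large $N$, with probability at least $1-N^{-1/4}$.*

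*(a) The $C^1$ distance between $\hat F$ and $f$ on $\mathcal M_0$ is at most $\delta^c$.*

*(b) If $D=1$, then $I_{2,1}-I_{1,1}$ is within $\delta^c$ of the Lyapunov exponent.*

*(c) If $D=2$, the image under $\hat F$ of a fixed neighborhood of $X$ in $\mathbb R^d$ lies within $\delta^c$ of $\mathcal M$. It passes within $\delta^c$ of every point of a fixed neighborhood of $X$ in $\mathcal M$. Moreover,*

$$|I_{n+1,1}-I_{n,1}-\Lambda_1|+|I_{2,2}-I_{1,2}-\Lambda_1-\Lambda_2|\le\delta^c$$

*for $n=\lfloor c'\log(1/\delta)\rfloor$, where $c'$ is a sufficiently small constant on which $c$ depends.*

*Proof.* (a) The measure $\mu$ vanishes on sets of Hausdorff dimension at most $D-1$. Indeed, for $D=1$ it is absolutely continuous, and for $D=2$ its local dimension is $1+\Lambda_1/|\Lambda_2|$ almost everywhere [20]. This is the dimension condition of Ref. [11].

Take an analytic chart of $\mathcal M$ centered at a point of $X$, and extend it to a small ball $\mathbb B\subset\mathbb C^D$. Let $\lambda$ be the restriction of $\mu$ to $\frac12\mathbb B$. We claim that there is $\beta\in(0,1)$ such that, for every $\eta\in(0,1)$ and every holomorphic $h$ with $|h|\le1$ on $\mathbb B$,

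$$\lambda(|h|>\eta)\le\beta\quad\Longrightarrow\quad\sup_{\mathbb B/2}|h|\le\eta^\beta.\tag{17}$$

Otherwise, take counterexamples $(h_k,\eta_k)$ for $\beta=4^{-k}$, and put $u_k=4^k\log|h_k|/\log(1/\eta_k)$. These functions are plurisubharmonic and nonpositive, and their suprema on $\frac12\mathbb B$ are at least $-1$. They are therefore bounded in $L^1_{\rm loc}$, so $\sum_k2^{-k}u_k$ is plurisubharmonic and not identically $-\infty$. By the Borel–Cantelli lemma, the sum equals $-\infty$ almost everywhere for $\lambda$. It thus equals $-\infty$ on a real set of dimension above $D-1$.

For $D=1$ this is impossible, since polar sets have dimension zero. For $D=2$, Marstrand's slicing theorem [21] gives a positive-measure family of parallel lines meeting the set in positive dimension. The sum is $-\infty$ on each of these lines, hence on a real set of positive area. Such a set is not pluripolar. This proves (17).

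For large $N$, Theorem 1 places $X$ within $1/(2B)$ of the support of $\hat\mu$. So $\hat F$ is holomorphic and bounded on a fixed neighborhood of $X$. Apply Lemma 2 with the fitted signal first. After decreasing the constant in (1), it gives $\mu(|\hat F-F|>\delta)\le\delta$. We apply (17) to the components of $(\hat F-F)/(2B)$ in finitely many charts. Cauchy's estimates then give (a), with error $O(\delta^\beta)$.

In (b) and (c) we may replace $\hat\mu$ by $\mu$ in $I_{n,k}$. The integrand is $C^n/\sqrt\delta$-Lipschitz on the union of the two supports, so this costs at most $C^n\sqrt\delta$.

(b) Measure $f'$ in arc length. The derivative over a complete excursion of the tower is bounded below, so $|f'|\ge C^{-\mathcal R_0}$. Hence $\mu(|f'|<s)\le Cs^c$.

Suppose that $|f'(x_0)|$ and $|f'(x_1)|$ exceed $\delta^{\beta/8}$. The range of $D\hat F(x_0)$ is then a line within angle $O(\delta^{7\beta/8})$ of the tangent at $x_1$. Therefore

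$$\log\frac{\|D\hat F^2(x_0)\|}{\|D\hat F(x_0)\|}=\log|f'(x_1)|+O(\delta^{3\beta/4}),$$

and the truncation at $\sqrt\delta$ is inactive. The remaining points contribute $O(\delta^c\log(1/\delta))$ to both integrals.

(c) By (a), $\pi\circ\hat F$ is a submersion near $X$ with uniform bounds, and its fibers cross $\mathcal M_0$ transversally. Since $\mathrm{rank}\,D\hat F\le2$, the map $\hat F$ is constant on these local fibers. The statement about the image now follows from (a).

The rank condition and (a) also give

$$D\hat F^{j+1}(x_0)=Df^j(x_1)E(x_0)+O(C^j\delta^\beta),\qquad j\le n.\tag{18}$$

Here $E(x_0)$ is $D\hat F(x_0)$ followed by the projection onto the tangent plane at $x_1$. Its two singular values lie in $[1/C,C]$. Taking second exterior powers for $j=0,1$ gives the estimate for $\Lambda_1+\Lambda_2=\int\log|\det Df|\,d\mu$.

For $\Lambda_1$ we use a cancellation familiar from the avalanche principle [22]. Let $P=Df^j(x_1)$, let $e$ be its leading left singular vector, and put $\gamma_j=|\det P|/\|P\|^2$. The matrix $P/\|P\|$ is within $\gamma_j$ of rank one. Thus, for every $E$ with singular values as above,

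$$\log\frac{\|Df(x_{j+1})PE\|}{\|PE\|}=\log|Df(x_{j+1})e|+O(\gamma_j).\tag{19}$$

Equation (3) and concentration for $\log|\det Df|$ give $\mathbb E\gamma_j\le Ce^{-cj}$.

Put $b_j=\mathbb E\log(\|Df^{j+1}\|/\|Df^j\|)$. Comparing $E=\mathrm{Id}$ with $E=Df(x_0)$ in (19) gives $|b_{j+1}-b_j|\le Ce^{-cj}$. The Cesàro limit of $b_j$ is $\Lambda_1$, so $|b_j-\Lambda_1|\le Ce^{-cj}$. Now take $E=E(x_0)$ and use (18):

$$|I_{n+1,1}-I_{n,1}-\Lambda_1|\le Ce^{-cn}+C^n(\delta^\beta+\sqrt\delta).$$

For small $c'$ this is bounded by a positive power of $\delta$. ∎

### F. Optimality of the rate

Last, we show that the factor $\log\log N$ cannot be removed and that finite smoothness is not enough.

**Theorem 3.** *Fix $\sigma>0$, which may be known. There is a class $\mathcal C$ with $d=1$ such that, for large $N$, every estimator satisfies*

$$\sup_{\mathcal C}\ \mathbb P\big\{W_1(\hat\mu,\mu)\ge N^{-10/\log\log N}\big\}\ge\tfrac13.$$

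*If (A1) is replaced by a suitable fixed bound on the $C^k$ norm of $F$, $k\ge1$, the same holds with the error $(\log N)^{-4k-2}$.*

*Proof.* *Construction.* Put $M=\lceil3\log N/\log\log N\rceil$, and let $T_M$ be the Chebyshev polynomial. Take $\ell=M$ in the analytic case and $\ell=\lceil2k\log_5M\rceil$ in the $C^k$ case. On $J_i=[2i/5,(2i+1)/5]$ define

$$F_\pm(x)=\begin{cases}5x-2i,&x\in J_i,\ i=0,1,\\[2pt] 5^{-\ell}\big(\pm4T_M(10x-9)-1\big),&x\in J_2.\end{cases}$$

Within complex distance $1/2$ of $[-1,1]$ we have $|T_M|\le4^M$. Thus (A1) holds uniformly when $\ell=M$. In the other case, Markov's bound $|T_M^{(j)}|\le M^{2j}$ on $[-1,1]$ gives uniform $C^k$ bounds.

Let $\omega_j$ be independent symbols, equal to a star with probability $25^{-\ell}$, and otherwise equal to $0$ or $1$ with equal probabilities. If a star occurs among the $\ell$ preceding symbols, the orbit is in $J_0$ at time $j$. Otherwise it is in $J_{\omega_j}$, where a star means $J_2$.

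At a visit to $J_2$, draw an independent uniform label $a_j\in\{0,\dots,M-1\}$ and set

$$10\tau_j-9=\cos\frac{\varphi+2\pi a_j}{M},\qquad\varphi=\arccos\Big(\pm\frac{1+\tau_{j+\ell+1}}4\Big).\tag{20}$$

On these branches $|F_\pm'|\ge5^{1-\ell}$, and each visit is followed by $\ell$ steps of slope $5$. The inverse branches therefore define stationary orbits of $F_\pm$, with laws $\mu_\pm$.

*Verification of (A2).* Let $S_m$ count the stars in $[0,m)$. The symbols and labels before time $m$ determine $\tau_0$ to within $5^{\ell S_m-m}$, whose mean is at most $(2/5)^m$. For $j\ge2m$, the symbols and labels from time $m$ on determine $\tau_j$, unless a star occurs in $[j-\ell,m)$. That requires $\ell>m$ and has probability at most $\ell\,25^{-\ell}\le5^{-m}$. Independence now gives (A2), uniformly in $\ell$ and $M$.

*Verification of (A3).* We have $|DF_\pm^p|\ge5^{p-\ell S_p}$ and $\mathbb P(\ell S_p\ge p/3)\le3\ell\,25^{-\ell}$. So (i) holds with $u=\chi=1$ whenever $\ell\ge2$.

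The derivative over a block is at least $5^{-\ell}$ in modulus. It is at least $1$ unless a star occurs among the last $\ell$ times of the block. A segment of length $n$ has at most $n\ell/p$ such times. By Markov's inequality, (2) fails with probability at most

$$e^{-\varepsilon n}(1+5^{-\ell})^{n\ell/p}\le e^{-\varepsilon n/2},\qquad p=\lceil2/\varepsilon\rceil.$$

Hence all these signals lie in one class.

*Separation.* On the parts of the two supports in $J_2$, the values of $T_M(10x-9)$ differ by at least $1/2$. These parts are therefore at distance at least $1/(20M^2)$. Since $\mu_\pm(J_2)\ge25^{-\ell}/2$,

$$W_1(\mu_+,\mu_-)\ge25^{-\ell}/(40M^2).\tag{21}$$

*Indistinguishability.* For every $\varphi$, averaging over $a_j$ in (20) annihilates $T_1,\dots,T_{M-1}$. Given the future, $10\tau_j-9$ thus has the same first $M-1$ moments as the arcsine law. By the Hermite expansion of the Gaussian density, as in Ref. [23], the two laws convolved with $\mathcal N(0,\sigma^2)$ are at total variation distance at most

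$$\zeta=\Big(\sum_{i\ge M}\frac{\sigma^{-2i}}{i!}\Big)^{1/2}=N^{-3/2+o(1)}.$$

Condition on all the symbols $\omega_j$. Consider the values after one visit to $J_2$, up to and including the next. They form an affine function of the variable (20) at the later visit. This function is the same for both signs, and its slope vector has norm below $1$.

Replace the variables (20) by independent arcsine variables, in increasing order of time. At each replacement the earlier variables are already independent, so only one affine stretch changes. Each replacement therefore moves the law of the record by at most $\zeta$. After at most $N+1$ replacements the two laws coincide.

The two records are thus at total variation distance at most $2(N+1)\zeta\to0$. Any estimator errs by at least half of (21), with probability at least $1/3$, for one of the signs. Since $3\log25<10$, both stated bounds follow. ∎

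## IV. SUMMARY AND DISCUSSION

In this paper, we studied the recovery of a hidden chaotic system from a scalar record with noise of fixed amplitude. For analytic systems satisfying (A1)–(A3), the optimal error for the invariant measure has the form $\exp[-\Theta(\log N/\log\log N)]$. For the logistic and Hénon maps of Sec. II C, the map and its Lyapunov exponents are recovered with an error of the same form. In particular, the thinness of the Hénon attractor does not make transient data necessary, because analyticity carries the information from the attractor to the surface around it.

Some limits should be noted. The lower bound concerns the invariant measure over a whole class, and a particular family may allow a faster rate. The constants in the two exponents are not matched. The estimator requires the constants of the class and is an exhaustive search, so an efficient version remains to be found. We have assumed that the delay map is an embedding, and we have not treated the topological entropy. It also remains to verify (A1)–(A3) for the mass–spring model of the faucet itself.

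## References

[1] R. Shaw, *The Dripping Faucet as a Model Chaotic System* (Aerial Press, Santa Cruz, 1984).

[2] K. Kiyono and N. Fuchikami, J. Phys. Soc. Jpn. **68**, 3259 (1999).

[3] H. Suetani, K. Soejima, R. Matsuoka, U. Parlitz and H. Hata, Phys. Rev. E **86**, 036209 (2012).

[4] S. P. Lalley, Ann. Statist. **27**, 461 (1999); S. P. Lalley and A. B. Nobel, arXiv:nlin/0604052.

[5] C. R. Genovese, M. Perone-Pacifico, I. Verdinelli and L. Wasserman, Ann. Statist. **40**, 941 (2012).

[6] J. Dedecker and B. Michel, arXiv:1302.6103.

[7] J. Capitao-Miniconi, É. Gassiat and L. Lehéricy, arXiv:2304.09452.

[8] C. Maldonado, arXiv:1112.3696.

[9] V. F. Pisarenko and D. Sornette, Phys. Rev. E **69**, 036122 (2004).

[10] J. Botvinick-Greenhouse, R. Martin and Y. Yang, arXiv:2412.00589.

[11] M. E. Mera and M. Morán, J. Stat. Phys. **106**, 125 (2002).

[12] L.-S. Young, Ann. of Math. **147**, 585 (1998).

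[13] M. Benedicks and L.-S. Young, Astérisque **261**, 13 (2000).

[14] J.-R. Chazottes and S. Gouëzel, Commun. Math. Phys. **316**, 843 (2012).

[15] B. G. Lindsay, Ann. Statist. **17**, 722 (1989); Y. Wu and P. Yang, Ann. Statist. **48**, 1981 (2020).

[16] R. M. Range, *Holomorphic Functions and Integral Representations in Several Complex Variables* (Springer, New York, 1986).

[17] J. Siciak, Trans. Amer. Math. Soc. **105**, 322 (1962).

[18] A. A. Sherstov, Theory Comput. **9**, 593 (2013).

[19] G. Scheja and U. Storch, J. Reine Angew. Math. **278/279**, 174 (1975).

[20] L.-S. Young, Ergodic Theory Dynam. Systems **2**, 109 (1982).

[21] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge University Press, Cambridge, 1995), Chap. 10.

[22] M. Goldstein and W. Schlag, Ann. of Math. **154**, 155 (2001).

[23] T. T. Cai and M. G. Low, Ann. Statist. **39**, 1012 (2011).
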